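\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}

\begin{document}
\title{Long periods in multiple tilings of the integers by sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finite sets of integers of diameter at most $n$ which admit indecomposable multiple tilings with least period at least $\exp(n^c)$, where $c>0$ is an absolute constant. No translate is used twice. The previously known examples with periods of this size use multisets. The proof rests on an existence theorem for $0$--$1$ polynomials with prescribed cyclotomic factors, which we obtain by means of Hankel determinants.
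\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiple tilings}
Let $A$ be a finite non-empty multiset of integers, called the \emph{tile}. A non-empty multiset of integers $T$ is a \emph{tiling} by $A$ if the number of representations
$$
j=a+t,\qquad a\in A,\quad t\in T,
$$
is finite and independent of $j\in\bbZ$. This number is the \emph{level} of the tiling. A tiling is \emph{indecomposable} if it cannot be split into two tilings by $A$. The \emph{diameter} of $A$ is $\max A-\min A$. We use the word \emph{set} only when all multiplicities are equal to one.

The multiplicities of a tiling are bounded and satisfy a recurrence which can be run in both directions. By the pigeonhole principle, every tiling is therefore periodic; see \cite{Newman,St1}.

\subsection{Periods}
We are interested in how large the least period can be in terms of the diameter $n$ of the tile. For multisets it can grow like the exponential of a power of $n$. Our main result is that the same happens for sets.

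\begin{theorem}\label{thm.main}
For every sufficiently large $n$ there exist sets $A\subset\{0,1,\dots,n\}$ and $T\subset\bbZ$ such that $T$ is an indecomposable tiling by $A$ and the least period of $T$ is at least $\exp(n^{1/71})$.
\end{theorem}

Let us compare this with earlier results. Newman's upper bound $2^n$ for tilings of level one \cite{Newman} was improved by Kolountzakis \cite{Kol} and by Ruzsa \cite{Ruzsa}. Ruzsa's bound $\exp(C\sqrt{n\log n})$ is valid at all levels. For level one, Bir\'o \cite{Biro} obtained the bound $\exp(n^{1/3+o(1)})$.

In the opposite direction, Steinberger \cite{St1} found indecomposable tilings with period at least $\exp(c(n\log n)^{1/3})$, and in \cite{St2} he gave lower bounds of the same order as the upper bounds of Kolountzakis and Ruzsa. In both papers the tiles are multisets. For sets, the best earlier lower bound known to us, at any level, is the quasi-polynomial one
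$$
\exp\Bigl(\frac{(\log n)^2}{4\log\log n}\Bigr).
$$
It is also due to Steinberger \cite{St3} and comes from tilings of level one. A recent account is given in \cite{LZ}.

Denote by $\Pi(n)$ the largest least period of a tiling in which $A$ and $T$ are both sets and $A$ has diameter at most $n$. Theorem~\ref{thm.main} and Ruzsa's bound give
$$
\tfrac1{71}\log n\leq \log\log\Pi(n)\leq (\tfrac12+o(1))\log n,\qquad n\to\infty.
$$
Thus the growth of $\Pi(n)$ is stretched exponential rather than quasi-polynomial. We do not determine the optimal exponent. The level of our tilings grows with $n$, so the theorem gives no information about level one.

\subsection{Polynomials}
To a finite set $A\subset\{0,1,2,\dots\}$ we associate the $0$--$1$ polynomial $A(x)=\sum_{a\in A}x^a$. The indicator function of a periodic set $T$ is a finite sum
$$
\one_T(j)=\sum_\zeta c_\zeta\zeta^j,\qquad c_\zeta\neq0,
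$$
over roots of unity. The set $T$ is a tiling by $A$ exactly when $A(x)$ vanishes at every $\zeta\neq1$ in this sum. So we need $0$--$1$ polynomials of small degree which are divisible by many cyclotomic polynomials $\Phi_d$.

In Section~\ref{sec.d} we prove that a product $P$ of distinct $\Phi_d$, $d\geq2$, divides a $0$--$1$ polynomial whose degree is polynomially bounded in terms of $\sum d$ and of an arithmetic quantity $\rho(P)$. We also show that $\rho(P)$ cannot be omitted. The proof relies on a statement about recurrent sequences close to the integers, given in Section~\ref{sec.c}. In Section~\ref{sec.e} we construct a set $T$ with a long period for which both $\sum d$ and $\rho(P)$ are small.

The counting argument of Section~\ref{sec.d} follows the Fourier-analytic method of Kuperberg, Lovett and Peled \cite{KLP}. The use of Hankel determinants to show that a nearly recurrent integer sequence is recurrent goes back to Pisot; see \cite[Chapter I]{Salem}. Placing different periods on different residue classes is a device used in \cite{Kol,St3}.

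\section{Preliminaries}\label{sec.b}

The letters $C$ and $c$ stand for positive absolute constants, not necessarily the same in different formulas. Euler's function is denoted by $\varphi$.

\subsection{Recurrent sequences, Hankel determinants}\label{sec.b1}
Let $S$ be the shift on two-sided sequences, $(Sw)(j)=w(j+1)$. For a polynomial $G$ with $G(0)\neq0$, let $E(G)$ be the space of complex solutions to $G(S)w=0$. It consists of the sequences
$$
w(j)=\sum_{G(\zeta)=0}Q_\zeta(j)\zeta^j,
$$
where $Q_\zeta$ is a polynomial of degree less than the multiplicity of $\zeta$. The values at any $\deg G$ consecutive integers are coordinates on $E(G)$. If $G$ is a product of cyclotomic polynomials and these values are integers, then all values of $w$ are integers.

If $w\in E(G)$ is non-zero and has minimal polynomial $H$ of degree $h$, then any $h$ consecutive shifts of $w$ form a basis of $E(H)$. This gives the classical fact that
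\begin{equation}\label{b1}
\det\{w(a+j+k)\}_{j,k=0}^{h-1}\neq0,\qquad a\in\bbZ.
\end{equation}
If $w$ has rational values, then $H$ has rational coefficients.

\subsection{Separation of frequencies}

\begin{lemma}\label{lma.b1}
Let $s\geq2$, and let $\eta(j)=\sum_\zeta Q_\zeta(j)\zeta^j$, where the sum is over at most $3s$ distinct roots of unity of order at most $2s$, and $\deg Q_\zeta\leq2s$. Let $I$ be a closed real interval of length $\abs{I}\geq C_0s^6$, where $C_0$ is a sufficiently large absolute constant. Then
$$
\max_\zeta\max_{t\in I}\abs{Q_\zeta(t)}\leq Cs^2\max_{j\in I\cap\bbZ}\abs{\eta(j)}.
$$
\end{lemma}

\begin{proof}
Denote the left side by $B$, and suppose that it is attained for $\zeta=\omega$. By Markov's inequality, $\abs{Q_\omega'}\leq8s^2B/\abs{I}$ on $I$. So $\abs{Q_\omega}\geq B/2$ on a subinterval of length $\abs{I}/(16s^2)$, and
$$
\sum_{j\in I\cap\bbZ}\abs{Q_\omega(j)}^2\geq cB^2\abs{I}/s^2.
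$$
Let $\zeta\neq\omega$. The real and imaginary parts of $Q_\zeta\overline{Q_\omega}$ are polynomials of degree at most $4s$, bounded by $B^2$ on $I$. Their total variation on $I$ is therefore at most $CsB^2$. Since $\abs{\zeta-\omega}\geq s^{-2}$, summation by parts gives
$$
\Bigl|\sum_{j\in I\cap\bbZ}Q_\zeta(j)\overline{Q_\omega(j)}(\zeta\overline\omega)^j\Bigr|\leq Cs^3B^2.
$$
Multiplying $\eta(j)$ by $\overline{Q_\omega(j)\omega^j}$ and summing over $I\cap\bbZ$, we get
$$
cB^2\abs{I}/s^2\leq2\abs{I}B\max_{I\cap\bbZ}\abs{\eta}+Cs^4B^2.
$$
For large $C_0$, the last term is at most half of the left side.
\end{proof}

\subsection{Resultants}
Let $P$ be a product of distinct cyclotomic polynomials. For a root of unity $\zeta$, set $P^\sharp(\zeta)=P(\zeta)$ if $P(\zeta)\neq0$ and $P^\sharp(\zeta)=P'(\zeta)$ otherwise. Define
$$
\rho(P)=\sup_{e\geq1}\Bigl(\prod_{\Phi_e(\zeta)=0}\abs{P^\sharp(\zeta)}\Bigr)^{1/\varphi(e)}.
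$$
Each product here is a positive integer, so $\rho(P)\geq1$. If $P(1)\neq0$, it is immediate from the definition that
\begin{equation}\label{b2}
\rho((x-1)P)\leq2\rho(P).
\end{equation}

\begin{proposition}\cite{Apostol}\label{prp.b2}
Let $d>e\geq1$. If $d/e$ is a power of a prime $\ell$, then $\abs{\Res(\Phi_d,\Phi_e)}=\ell^{\varphi(e)}$. In all other cases $\abs{\Res(\Phi_d,\Phi_e)}=1$.
\end{proposition}

In particular, for $d\geq2$ we have $\Phi_d(1)=\ell$ if $d$ is a power of a prime $\ell$, and $\Phi_d(1)=1$ otherwise.

\begin{lemma}\label{lma.b3}
Let $D$ be a set of square-free integers in $[2,X]$, each with at most $\nu$ prime factors, and let $P=\prod_{d\in D}\Phi_d$. Suppose that for every $e\geq1$ the product of all primes $\ell$ with $e\ell\in D$ is at most $Y$. Then $\rho(P)\leq4^{\nu+1}XY$.
\end{lemma}

\begin{proof}
Fix $e$. We estimate the contribution of each $d\in D$ to the geometric mean in the definition of $\rho(P)$, using Proposition~\ref{prp.b2}.

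Since $d$ is square-free, an element $d>e$ contributes a factor different from $1$ only if $d=e\ell$ with $\ell$ prime, and this factor is $\ell$. The total contribution of such elements is at most $Y$.

If $e\in D$, then $d=e$ contributes at most $e\leq X$. Indeed, differentiating $x^e-1$ shows that $\Phi_e'(\zeta)$ divides $e$ in $\bbZ[\zeta]$.

An element $d<e$ matters only if $e/d$ is a power of a prime $\ell$. It then contributes $\ell^{\varphi(d)/\varphi(e)}\leq\ell^{1/(\ell-1)}\leq2$. If there is such an element, then $e$ has at most $\nu+1$ distinct prime factors $\ell$, and each of them corresponds to at most two square-free numbers $d$. The total contribution is at most $4^{\nu+1}$.
\end{proof}

\section{Recurrent sequences close to the integers}\label{sec.c}

\subsection{Statement of the result}
In this section and the next, $D$ is a finite non-empty set of integers $d\geq2$, and
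\begin{equation}\label{c1}
P=\prod_{d\in D}\Phi_d,\qquad F=(x-1)P,\qquad s=1+\sum_{d\in D}d,\qquad\rho=\rho(P).
\end{equation}
Let $V$ be the space of real sequences in $E(F)$; its dimension is at most $s$. The integer sequences in $V$ form a lattice $\Gamma$ of full rank. We equip $V$ with the shift-invariant norm
$$
\norm{\theta}=\sum_{F(\zeta)=0}\abs{c_\zeta},\qquad\text{where }\theta(j)=\sum_{F(\zeta)=0}c_\zeta\zeta^j.
$$
Clearly $\abs{\theta(j)}\leq\norm{\theta}$ for all $j$.

For $d\in D\cup\{1\}$, the Ramanujan sum $j\mapsto\sum_{\Phi_d(\zeta)=0}\zeta^j$ belongs to $\Gamma$ and has norm $\varphi(d)$. Taking $\varphi(d)$ consecutive shifts of each of these sums, we obtain a basis of $V$. Consequently,
\begin{equation}\label{c2}
V=\Gamma+\{\theta\in V:\norm{\theta}\leq s^2\}.
\end{equation}

\begin{theorem}\label{thm.c1}
There are absolute constants $C_1\in\mathbb N$ and $0<c_1<1$ with the following property. Put
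$$
L=C_1s^6,\qquad\varepsilon=\frac{c_1}{\rho s^4}.
$$
If $\theta\in V$ and $\dist(\theta(j),\bbZ)\leq\varepsilon$ for $L$ consecutive integers $j$, then there is $Z\in\Gamma$ with $\norm{\theta-Z}\leq1/(10s)$.
\end{theorem}

The point is that $1/\varepsilon$ is polynomial in $s$ and $\rho$. Applying the recurrence $F(S)\theta=0$ directly would require $1/\varepsilon$ to exceed the coefficients of $F$, which may be much larger.

\subsection{Proof of Theorem~\ref{thm.c1}}
By shift invariance and \eqref{c2}, we may assume that the integers in the hypothesis are $0,\dots,L-1$ and that $\norm{\theta}\leq s^2$. For $0\leq j<L$, let $z(j)$ be the integer nearest to $\theta(j)$. Put $m=2s$.

\textbf{First step: restrictions to progressions have small rank.}
Fix $J\geq1$. We claim that the vectors
\begin{equation}\label{c3}
\{z(a+\ell j)\}_{j=0}^{J-1},\qquad a\geq0,\quad\ell\geq1,\quad a+\ell(J-1)<L,
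\end{equation}
span a space of dimension less than $m$.

The sequence $\theta$ is a sum of $d$-periodic sequences, $d\in D$, and so is every sequence $j\mapsto\theta(a+\ell j)$. Such sums form a space of dimension at most $s$. Consider the matrix with rows \eqref{c3}. Any $m\times m$ submatrix differs from a matrix of rank at most $s$ by at most $\varepsilon$ in each entry. Hence its first $s$ singular values are at most $m(s^2+1)$, and the other $s$ are at most $m\varepsilon$. Its determinant is thus an integer of modulus at most $(8s^4\varepsilon)^s$. For $c_1<1/8$ the determinant vanishes, and the claim follows.

\textbf{Second step: $z$ satisfies a cyclotomic recurrence.}
Take $\ell=1$ and $J=m$ in \eqref{c3}. We find rational numbers $g_0,\dots,g_{m-1}$, not all zero, such that
$$
\sum_{j=0}^{m-1}g_jz(a+j)=0,\qquad0\leq a\leq L-m.
$$
Discard the zero coefficients at both ends of this relation. It follows that at the integer points of
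$$
I=[m,L-m]
$$
the sequence $z$ coincides with a two-sided rational recurrent sequence $Z$, whose minimal polynomial $G$ satisfies $\deg G<m$ and $G(0)\neq0$. (If $Z=0$, we take $G=1$.)

Let $W$ be the complex span of the sequences
$$
j\mapsto Z(a+\ell j),\qquad m\leq a<2m,\quad1\leq\ell\leq m.
$$
For each $\ell$, these sequences are annihilated by $\prod_\alpha(S-\alpha^\ell)$, where $\alpha$ runs over the roots of $G$ with multiplicity. So all of $W$ satisfies a single recurrence of order less than $m^2$, and an element of $W$ is determined by its values for $0\leq j<m^2$. For these $j$ we have $a+\ell j\in I$, provided $C_1$ is large. By the first step, $\dim W<m$.

Let $\alpha$ be a root of $G$. The sequence $j\mapsto\alpha^j$ is a linear combination of $S^aZ$, $m\leq a<2m$. Therefore $W$ contains the $m$ sequences $j\mapsto\alpha^{\ell j}$, $1\leq\ell\leq m$. They are linearly dependent, so two of the numbers $\alpha,\dots,\alpha^m$ coincide. Thus $\alpha$ is a root of unity of order less than $m$. It follows that $G$ is a product of cyclotomic polynomials, and $Z(j)\in\bbZ$ for all $j\in\bbZ$.

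\textbf{Third step: the components of $Z-\theta$ are small.}
Write
$$
\eta=Z-\theta=\sum_\zeta\eta_\zeta,\qquad\eta_\zeta(j)=Q_\zeta(j)\zeta^j,
$$
where $\zeta$ runs over the distinct roots of $FG$. We have $\abs{\eta}\leq\varepsilon$ on $I\cap\bbZ$. For large $C_1$, Lemma~\ref{lma.b1} applies and gives
\begin{equation}\label{c4}
\abs{\eta_\zeta(j)}\leq Cs^2\varepsilon,\qquad j\in I\cap\bbZ.
\end{equation}

\textbf{Fourth step: $F(S)Z=0$.}
Suppose that the integer sequence
$$
w=F(S)Z=F(S)\eta
$$
is not zero. Its minimal polynomial $H$ is rational and divides $G$. So $H$ is a product of cyclotomic polynomials, of degree $h$ with $1\leq h<m$.

We remove from $F$ the factor which vanishes at $\zeta$, if there is one. That is, we put
\begin{align*}
\widetilde\eta_\zeta&=(S-\zeta)\eta_\zeta,& U_\zeta(x)&=F(x)/(x-\zeta)&&\text{if }F(\zeta)=0,\\
\widetilde\eta_\zeta&=\eta_\zeta,& U_\zeta(x)&=F(x)&&\text{if }F(\zeta)\neq0.
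\end{align*}
Then $w=\sum_\zeta U_\zeta(S)\widetilde\eta_\zeta$. With respect to the sequences $j\mapsto j^k\zeta^j$, $k\geq0$, the operator $U_\zeta(S)$ is triangular, with diagonal entries $F^\sharp(\zeta)\neq0$. In particular, it preserves the degree of the polynomial factor. Hence $\widetilde\eta=\sum_\zeta\widetilde\eta_\zeta$ belongs to $E(H)$.

Let $U$ be the operator on $E(H)$ which acts as $U_\zeta(S)$ on the root subspace of $S$ corresponding to $\zeta$. Then $S^kw=US^k\widetilde\eta$ for all $k$. Using the values at $m,\dots,m+h-1$ as coordinates on $E(H)$, we obtain
\begin{equation}\label{c5}
\det\{w(m+j+k)\}_{j,k=0}^{h-1}=\det U\cdot\det\{\widetilde\eta(m+j+k)\}_{j,k=0}^{h-1}.
\end{equation}
By \eqref{b1}, the left side is a non-zero integer. Next, $\det U$ is the product of $F^\sharp(\zeta)$ over the roots of $H$, counted with multiplicity. Grouping the roots according to the cyclotomic factors of $H$ and using \eqref{b2}, we get $\abs{\det U}\leq(2\rho)^h$. Finally, by \eqref{c4}, the entries of the last matrix in \eqref{c5} are bounded by $Cs^3\varepsilon$. Hadamard's inequality now yields
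$$
1\leq\bigl(2\rho\cdot\sqrt h\,Cs^3\varepsilon\bigr)^h\leq(Cc_1)^h,
$$
which is false for small $c_1$.

Thus $Z\in\Gamma$ and $\eta\in V$. All the polynomials $Q_\zeta$ are then constant, and \eqref{c4} gives $\norm{\eta}\leq Cs^3\varepsilon\leq1/(10s)$, again for small $c_1$. \qed

\section{$0$--$1$ polynomials with prescribed cyclotomic factors}\label{sec.d}

\subsection{Existence of multiples of small degree}
We keep the notation \eqref{c1}.

\begin{theorem}\label{thm.d1}
There is an absolute constant $C_2\geq1$ with the following property. Let $M$ be an integer multiple of $P(1)$ such that
\begin{equation}\label{d1}
M\geq C_2s^{15}\rho^2\log(s\rho).
\end{equation}
Then there are at least $4^{M-1}(2M)^{-2s}$ sets $A\subset\{0,\dots,2M-1\}$ such that $\abs{A}=M$ and $P(x)$ divides $A(x)$.
\end{theorem}

\begin{proof}
Put $N=2M$. For $\theta\in V$, let $\mu(\theta)$ be its mean value, i.e. the coefficient corresponding to $\zeta=1$. For $A\subset\{0,\dots,N-1\}$, consider the linear functional
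$$
\lambda_A(\theta)=\sum_{a\in A}\theta(a)-M\mu(\theta),\qquad\theta\in V.
$$
It vanishes identically if and only if $\abs{A}=M$ and $P(x)$ divides $A(x)$. Since $P(1)\mu(\theta)=(P(S)\theta)(0)$, it takes integer values on $\Gamma$. So $e^{2\pi i\lambda_A}$ is a character of the torus $V/\Gamma$. The number of sets that we wish to count is therefore
$$
\sum_A\int_{V/\Gamma}e^{2\pi i\lambda_A(\theta)}d\theta=4^M\int_{V/\Gamma}\Psi(\theta)\,d\theta,
$$
where $d\theta$ is the Haar probability measure and
$$
\Psi(\theta)=e^{\pi i\beta(\theta)}\prod_{j=0}^{N-1}\cos\pi\theta(j),
\qquad
\beta(\theta)=\sum_{j=0}^{N-1}(\theta(j)-\mu(\theta)).
$$
Every root $\zeta$ of $P$ satisfies $\abs{1-\zeta}\geq4/s$. Summing geometric progressions, we get $\abs{\beta(\theta)}\leq s\norm{\theta}/2$.

Consider the balls
$$
B_0=\{\norm{\theta}\leq1/N\}\subset B_1=\{\norm{\theta}\leq1/(10s)\}.
$$
Non-zero elements of $\Gamma$ have norm at least one, so we may regard these balls as subsets of $V/\Gamma$. On $B_1$ all the cosines are positive and $\abs{\beta}\leq1/20$, so $\operatorname{Re}\Psi\geq0$. On $B_0$ the product of the cosines is at least $1-5/N$, so $\operatorname{Re}\Psi\geq1/2$. By \eqref{c2} and scaling, the Haar measure of $B_0$ is at least $(Ns^2)^{-\dim V}\geq N^{-2s}$. Hence
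\begin{equation}\label{d2}
\operatorname{Re}\int_{B_1}\Psi(\theta)\,d\theta\geq\tfrac12N^{-2s}.
\end{equation}

Now let $\theta\notin B_1+\Gamma$. By Theorem~\ref{thm.c1}, every block of $L$ consecutive integers contains $j$ with $\dist(\theta(j),\bbZ)>\varepsilon$. Thus
$$
\abs{\Psi(\theta)}\leq(\cos\pi\varepsilon)^{\lfloor N/L\rfloor}\leq\exp\Bigl(-\frac{cN}{s^{14}\rho^2}\Bigr).
$$
By \eqref{d1} with $C_2$ large, this is at most $\frac14N^{-2s}$. Together with \eqref{d2}, this shows that the integral of $\Psi$ over $V/\Gamma$ is at least $\frac14N^{-2s}$.
\end{proof}

\subsection{The dependence on $\rho$ cannot be removed}\label{sec.d2}
The following example uses a multiplicity argument of the kind found in \cite{Biro}. Let $D$ consist of the numbers $2p$, where $p$ runs over the odd primes up to $y$. Then $s\leq y^2$ and $P(-1)=\prod p$.

Suppose that $P$ divides a non-zero $0$--$1$ polynomial $A(x)$ of degree less than $N$, and let $r\geq0$ be the order of vanishing of $A(x)$ at $-1$. Then $2^r$ divides $A(1)$, so $r\leq\log_2N$. The integer polynomial $A(x)/(1+x)^r$ is divisible by $P$. Its value at $-1$ is $A^{(r)}(-1)/r!$, which is non-zero and has modulus at most $N^{r+1}$. Hence $\prod p\leq N^{1+\log_2N}$, and so $N\geq\exp(c\sqrt y)$. Thus the degree in Theorem~\ref{thm.d1} cannot be bounded by a power of $s$ alone.

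\section{Tilings with long periods}\label{sec.e}

\subsection{Construction of a periodic set}
In view of Section~\ref{sec.d2}, we have to avoid using many orders of the form $ep$ with the same $e$. We achieve this by arranging the orders in a tree with small branching.

\begin{lemma}\label{lma.e1}
Let $b\geq2$ be an integer and $k=b^b$. There exist a set $D$ and a non-empty periodic set $T_0\subset\bbZ$ such that, in the notation \eqref{c1} and as $b\to\infty$, the following hold:
\begin{enumerate}
\item[\rm(i)] $\one_{T_0}\in E(F)$;
\item[\rm(ii)] the least period of $T_0$ is at least $2^k$;
\item[\rm(iii)] $D$ contains exactly one prime power, which is a prime $q=k^{o(1)}$;
\item[\rm(iv)] $k\leq s\leq k^{4+o(1)}$ and $\rho\leq k^{5+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the first $b^2+1$ primes greater than $2b$ and label them $q$ and $q_{t,i}$, $1\leq t,i\leq b$. By Chebyshev's estimate, the largest of them is $y\leq Cb^2\log b$. For a word $v=(i_1,\dots,i_t)$ in the alphabet $\{1,\dots,b\}$, of length $\abs{v}=t$ with $1\leq t\leq b$, put
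$$
q_v=q_{t,i_t},\qquad d_v=q\,q_{1,i_1}\cdots q_{t,i_t}.
$$
For the empty word put $q_\varnothing=d_\varnothing=q$. There are $k$ words of length $b$. Assign to them the first $k$ primes $p_v$ greater than $y$; then $p_v\leq k^{1+o(1)}$. Let
$$
D=\{d_v:0\leq\abs{v}\leq b\}\cup\{d_vp_v:\abs{v}=b\}.
$$
Property (iii) is clear.

We define sequences $\sigma_v:\bbZ\to\{-1,1\}$ by downward induction on $\abs{v}$. For $\abs{v}=b$, let $\tau_v(j)=-1$ if $p_v$ divides $j$ and $\tau_v(j)=1$ otherwise, and put
$$
\sigma_v(j)=
\begin{cases}
\pm\tau_v(j),& j\equiv\pm1\pmod{q_v},\\
1,&\text{otherwise}.
\end{cases}
$$
For $\abs{v}<b$, denote by $vi$ the word $v$ followed by the letter $i$, and put
$$
\sigma_v(j)=
\begin{cases}
\pm\sigma_{vi}(j),& j\equiv\pm i\pmod{q_v},\quad1\leq i\leq b,\\
1,&\text{otherwise}.
\end{cases}
$$
In both formulas the two signs agree. The residues $\pm1,\dots,\pm b$ are distinct because $q_v>2b$. Let $T_0=\{j:\sigma_\varnothing(j)=1\}$; this set contains $0$.

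Let us prove (i). By the \emph{orders} of a periodic sequence we mean the orders of the roots of unity in its Fourier expansion. For $\abs{v}<b$ we have
$$
\sigma_v=u_0+\sum_{i=1}^bu_i\sigma_{vi},
$$
where $u_0,\dots,u_b$ are $q_v$-periodic and $u_1,\dots,u_b$ have mean zero. Each $\sigma_{vi}$ has a period coprime to $q_v$. Therefore every order of $\sigma_v$ is $1$, or $q_v$, or $q_v$ times an order of some $\sigma_{vi}$. In the same way, for $\abs{v}=b$ the orders of $\sigma_v$ are among $1$, $q_v$ and $q_vp_v$. By induction, the orders of $\sigma_\varnothing$ lie in $D\cup\{1\}$. Since $\one_{T_0}=(1+\sigma_\varnothing)/2$, this gives (i).

Next, fix $v=(i_1,\dots,i_b)$. The congruences
$$
j\equiv i_1\ (\mathrm{mod}\ q),\qquad
j\equiv i_{t+1}\ (\mathrm{mod}\ q_{t,i_t})\quad(1\leq t<b),\qquad
j\equiv1\ (\mathrm{mod}\ q_{b,i_b})
$$
define a progression $j_0+d_v\bbZ$ on which $\sigma_\varnothing=\tau_v$. The sequence $j\mapsto\sigma_\varnothing(j_0+d_vj)$ thus has least period $p_v$. Every period of $T_0$ is a period of this sequence, and so is divisible by $p_v$. As this holds for all $k$ primes $p_v$, we get (ii).

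Finally, we check (iv). We have $y^{b+1}\leq k^{2+o(1)}$, so all elements of $D$ are bounded by some $X=k^{3+o(1)}$. Since $k\leq\abs{D}\leq3k$, the bounds for $s$ follow. To estimate $\rho$, arrange our primes in the ordered layers
$$
\{q\},\quad\{q_{1,i}\}_i,\quad\dots,\quad\{q_{b,i}\}_i,\quad\{p_v\}_v.
$$
An element of $D$ is a product of one prime from each layer of some initial segment of this list. So if $e\ell\in D$ with $\ell$ prime, then $\ell$ lies in the first layer which contains no divisor of $e$. If this is the last layer, then $e=d_v$ for a unique $v$, and $\ell=p_v$. Otherwise there are at most $b$ possibilities for $\ell$, each at most $y$. Thus Lemma~\ref{lma.b3} applies with $Y=k^{2+o(1)}$ and $\nu=b+2$. Since $4^{b+3}=k^{o(1)}$, we obtain $\rho\leq k^{5+o(1)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}
Let $b$ be large, and let $k$, $D$, $T_0$ and $q$ be as in Lemma~\ref{lma.e1}. By (iii), we have $P(1)=q$.

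\textbf{First step: the choice of the tile.}
Let $M_0$ be the right side of \eqref{d1}. Choose a prime $\ell\in[M_0,2M_0]$ and put $M=q\ell$. By (iii) and (iv),
\begin{equation}\label{e1}
2M\leq k^{70+o(1)}.
\end{equation}
Also $\ell\geq s^{15}>2q+1$. Theorem~\ref{thm.d1} provides at least $4^{M-1}(2M)^{-2s}$ sets $A\subset\{0,\dots,2M-1\}$ with $\abs{A}=M$ such that $P(x)$ divides $A(x)$.

If $\Phi_\ell$ also divides $A(x)$, then $A$ has exactly $q$ elements in each residue class modulo $\ell$. The number of such sets is
$$
\binom{2q}{q}^{\ell}\leq4^M2^{-\ell}<4^{M-1}(2M)^{-2s}.
$$
The last inequality holds for large $b$, because $s\leq\ell^{1/15}$ and $2M\leq\ell^2$. So we can fix $A$ as above such that $\Phi_\ell$ does not divide $A(x)$.

We claim that $q$ is the only prime power $d$ for which $\Phi_d$ divides $A(x)$. Indeed, the product of $\Phi_d(1)$ over all such $d$ divides $A(1)=q\ell$. Since $d=q$ is one of them, any other must be a power of $\ell$. We have excluded $d=\ell$, and for higher powers $\deg\Phi_d\geq\ell(\ell-1)>2M$.

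\textbf{Second step: passing to an indecomposable tiling.}
By Lemma~\ref{lma.e1}(i), $T_0$ is a tiling by $A$. Levels are positive integers, so $T_0$ splits into finitely many indecomposable tilings $T_1,\dots,T_r$. These are disjoint sets.

Let $N_i$ be the least period of $T_i$, and let $T_i(x)$ be the polynomial of the set $T_i\cap[0,N_i)$. The product $A(x)T_i(x)$ vanishes at all $N_i$-th roots of unity other than $1$. By the first step, $\Phi_d$ therefore divides $T_i(x)$ for every prime power $d\neq q$ dividing $N_i$. The product of $\Phi_d(1)$ over all prime powers $d$ dividing $N_i$ equals $N_i$. It follows that $T_i(1)\geq N_i/q$, i.e. $T_i$ has density at least $1/q$. Hence $r\leq q$.

The number $N_1\cdots N_r$ is a period of $T_0$. By Lemma~\ref{lma.e1}(ii), for some $i$ we have
\begin{equation}\label{e2}
N_i\geq2^{k/q}=\exp(k^{1-o(1)}).
\end{equation}
We take $T=T_i$.

\textbf{Completing the proof.}
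Given a large $n$, let $b$ be the largest integer such that $k=b^b\leq n^{2/141}$. Since $(b+1)^{b+1}=k^{1+o(1)}$, we have $k=n^{2/141-o(1)}$. Then \eqref{e1} gives $A\subset\{0,\dots,n\}$, and \eqref{e2} shows that the least period of $T$ is at least $\exp(n^{1/71})$. \qed

\end{document}
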